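# Solitons of the modified Laplacian coflow via a harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorian classified the warped product solitons of the modified Laplacian coflow on a Calabi–Yau threefold times a line or a circle, and found compact examples. We give a short, self-contained proof. If $\theta$ is the phase of the $G_2$-structure and $f$ is the soliton potential, the soliton equation becomes a linear equation with constant coefficients for $e^{(i\theta-f)/2}$. This gives all solutions at once, for arbitrary initial data. It also gives the exact condition for closing up on a circle, which corrects the one originally stated.

## 1. Setting and statement

Let $(N,g_N,\omega,\Omega)$ be a Calabi–Yau threefold. The forms $\omega$ and $\Omega$ are parallel, and
$$*_N\,\omega=\tfrac12\omega^2,\qquad *_N\,\Omega=-i\Omega,\qquad |\mathrm{Re}\,\Omega|^2=|\mathrm{Im}\,\Omega|^2=4 .$$
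Let $L$ be an open interval or a circle, with coordinate $r$. Smooth functions $G,h>0$ and $e^{i\theta}$ on $L$ define the warped $G_2$-structure
$$\varphi=h^3\,\mathrm{Re}(e^{i\theta}\Omega)+Gh^2\,dr\wedge\omega$$
on $N\times L$. Its metric is $G^2dr^2+h^2g_N$, its orientation is $dr\wedge\omega^3$, and its dual form is
$$\psi=*\varphi=\tfrac12h^4\omega^2+Gh^3\,\mathrm{Im}(e^{i\theta}\Omega)\wedge dr .$$
The torsion tensor $T$ is defined by $\nabla_Y\varphi=T(Y)\lrcorner\psi$.

The modified Laplacian coflow [G1] is a flow of coclosed structures that depends on a real constant $C$. Since $d\psi=\frac12(h^4)'\,dr\wedge\omega^2$, our structure is coclosed exactly when $h$ is constant. Rescaling $N$ and using arclength on $L$, we take $h=G=1$, as in [G2].

A *soliton* is a solution $(\theta(r),l(r),\mu)$, with $\mu$ constant, of
$$\Delta\psi+2\,d\big((C-\mathrm{Tr}\,T)\varphi\big)=d(l\,\partial_r\lrcorner\psi)+4\mu\psi. \tag{1}$$
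Here $\Delta$ is the Hodge Laplacian. We write $\alpha=\theta'$.

**Theorem.** Let $L$ be an interval containing $0$. Given $\theta_0,\alpha_0,l_0\in\mathbb R$, put
$$R=\sqrt{(\alpha_0-2C)^2+l_0^2},\qquad D=4C^2-R^2,\qquad Q=\sqrt{|D|}.$$
Let $\zeta:\mathbb R\to\mathbb C$ be the solution of
$$4\zeta''+D\zeta=0,\qquad \zeta(0)=1,\qquad 2\zeta'(0)=i\alpha_0-l_0. \tag{2}$$

**(a)** Every soliton has $\mu=0$.

**(b)** There is exactly one soliton with $(\theta,\alpha,l)(0)=(\theta_0,\alpha_0,l_0)$, and it extends to $N\times\mathbb R$. The function $\zeta$ has no zeros, and
$$\theta=\theta_0+2\arg\zeta,\qquad l=-(\log|\zeta|^2)',\qquad \alpha=\frac{\alpha_0}{|\zeta|^2}, \tag{3}$$
where $\arg\zeta$ is the continuous branch vanishing at $0$. The soliton is trivial, meaning torsion-free, exactly when $\alpha_0=0$.

**(c)** For $p>0$, this soliton descends to $N\times(\mathbb R/p\mathbb Z)$ if and only if either $\alpha_0=0$, or $D>0$ and $Qp\in2\pi\mathbb Z$.

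## 2. Previous results and what is new

Karigiannis, McKay and Tsui [KMT] found the solitons of this form for the flow $\partial_t\psi=-\Delta\psi$. On these structures their equation is the case $C=0$ of (1).

For general $C$, the classification is the main result of Grigorian [G2, Theorem 6.4]. It is stated there for $l_0=0$ and $p=2\pi$, as three families of formulas, which we recover in Section 4. I know of no other proof. The survey [G3] refers to [G2] for these solitons, and later work such as [MOV, PS] treats different ansätze.

The proof in [G2] has two stages.

1. It computes the $G_2$-type decomposition of invariant 3-forms, the full torsion tensor, the components of the Laplacian, and the evolution of $G,h,\theta$. These computations also cover nearly Kähler $N$. In the Calabi–Yau case they lead to the nonlinear system $\alpha'=\alpha l$, $l'=2C\alpha-\alpha^2$.
2. It evaluates and inverts
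$$r=\pm\int\frac{d\alpha}{\alpha\sqrt{R^2-(\alpha-2C)^2}}$$
in three separate cases. It then integrates again in each case to find $\theta$, and inspects the formulas for periodicity.

The proof below replaces both stages. It reads off a complex first integral directly from (1), using only the trace of the torsion. One substitution then makes the equation linear in both unknowns simultaneously. No integral has to be evaluated, and existence and uniqueness need no case distinction. The theorem also allows any $l_0$ and any $p$, and part (c) corrects the periodicity condition of [G2].

The ingredients have precedents. The idea of integrating the equation once, when $C=0$, goes back to [KMT]. The real part of our first integral is Adler's equation [A], whose solution by Riccati equations and Möbius maps is well known; see [MMS]. Our substitution is the classical Prüfer polar transformation, read backwards. The new observation is that the soliton potential supplies exactly the radial variable of that transformation, so the whole soliton equation is linear.

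## 3. Proof of the theorem

### Step 1. A first integral

Write $e^{i\theta}\Omega=\Omega_++i\Omega_-$ with $\Omega_\pm$ real. Then $*\Omega_+=\Omega_-\wedge dr$, and
$$\varphi=\Omega_++dr\wedge\omega,\qquad \partial_r\lrcorner\psi=-\Omega_-,\qquad d\varphi=-\alpha\,dr\wedge\Omega_-=\alpha*\Omega_+ .$$
Since $d\psi=0$, we get $\Delta\psi=d*d\varphi=d(\alpha\Omega_+)$.

Next we find $\mathrm{Tr}\,T$. We have $\langle Y\lrcorner\psi,Z\lrcorner\psi\rangle=4\langle Y,Z\rangle$, because $G_2$ is transitive on unit vectors and $|\partial_r\lrcorner\psi|^2=4$. In an orthonormal frame, $d\varphi=\sum_a e^a\wedge(T(e_a)\lrcorner\psi)$. Therefore
$$4\,\mathrm{Tr}\,T=\langle d\varphi,\psi\rangle=\alpha\langle\Omega_+,\varphi\rangle=4\alpha .$$

Any function of $r$ times $dr\wedge\omega$ is closed. So (1) reads
$$4\mu\psi=d\big((2C-\alpha)\Omega_++l\,\Omega_-\big)=-dr\wedge\mathrm{Re}(u'\,\Omega),\qquad u:=(\alpha+il-2C)e^{i\theta}.$$
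On a slice $N\times\{r\}$ the right side vanishes and the left side is $2\mu\omega^2$. Hence **(1) holds if and only if $\mu=0$ and $u$ is constant.** This proves (a).

### Step 2. Linearisation

Absorbing $e^{i\theta_0}$ into $\Omega$, assume $\theta_0=0$. Put $c=\alpha_0+il_0-2C$, so that $|c|=R$. By Step 1, a pair $(\theta,l)$ with $\theta(0)=0$ is a soliton with the given initial data if and only if
$$\alpha+il=2C+c\,e^{-i\theta}. \tag{4}$$

The formula
$$z=\exp\tfrac12\Big(i\theta-\int_0^r l\Big)$$
is a bijection from smooth pairs $(\theta,l)$ with $\theta(0)=0$ to smooth functions $z:L\to\mathbb C\setminus\{0\}$ with $z(0)=1$. It gives $2z'=i(\alpha+il)z$ and $e^{-i\theta}z=\bar z$. Multiplying (4) by $iz$ therefore turns it into the equivalent equation
$$2z'=Az,\qquad\text{where } Az:=i(2Cz+c\bar z). \tag{5}$$

This is a real-linear equation with constant coefficients. It has exactly one solution with $z(0)=1$. That solution, $e^{rA/2}(1)$, is defined on all of $\mathbb R$ and never vanishes. This proves existence, uniqueness and extension.

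Moreover,
$$4z''=A^2z=-2C(2Cz+c\bar z)+c(2C\bar z+\bar cz)=-Dz,$$
and $2z'(0)=i(2C+c)=i\alpha_0-l_0$. So $z=\zeta$, which gives the first two formulas in (3). The third holds because $\alpha|\zeta|^2=2\,\mathrm{Im}(\bar\zeta\zeta')$ has derivative $2\,\mathrm{Im}(\bar\zeta\zeta'')=0$.

If $\alpha_0=0$, then $\theta$ is constant and $\varphi$ is parallel. Otherwise $\mathrm{Tr}\,T=\alpha\ne0$. This proves (b).

### Step 3. Closing up

The soliton descends exactly when $e^{i\theta}=\zeta/\bar\zeta$ and $l=-2\,\mathrm{Re}(\zeta'/\zeta)$ are $p$-periodic. If they are, then $\zeta(p)$ is real. Conversely, if $\zeta(p)$ is real, then real-linearity and uniqueness in (5) give $\zeta(r+p)=\zeta(p)\zeta(r)$, so both functions are periodic.

The condition is thus $\mathrm{Im}\,\zeta(p)=0$. By (2), $\mathrm{Im}\,\zeta(p)$ equals
$$\frac{\alpha_0}{Q}\sin\frac{Qp}2,\qquad \frac{\alpha_0\,p}2,\qquad\text{or}\qquad \frac{\alpha_0}{Q}\sinh\frac{Qp}2,$$
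according as $D>0$, $D=0$ or $D<0$. This proves (c). ∎

## 4. Grigorian's formulas and the compact solitons

### The three families

To obtain the formulas of [G2, Theorem 6.4], translate its base point $r_0$ to $0$ and take $l_0=0$. Write $\alpha_0=2C+\rho$ with $\rho=\pm R$, so that $D=(2C+\rho)(2C-\rho)$. It remains only to substitute the solution of (2) into (3).

**1. The case $\alpha_0=4C$.** Here $D=0$ and $\zeta=1+2iCr$, so
$$\alpha=\frac{4C}{1+4C^2r^2},\qquad l=-\frac{8C^2r}{1+4C^2r^2},\qquad \theta=\theta_0+2\arctan(2Cr).$$

**2. The case $R>2|C|$.** Here $D=-Q^2$. Put $P=Q+i(2C-\rho e^{-Qr})$. Then $\zeta=e^{Qr/2}P/P(0)$. Indeed, this function is a combination of $e^{\pm Qr/2}$, and it has the right initial derivative because $QP(0)+2P'(0)=Q^2+i\alpha_0Q=i\alpha_0P(0)$. Hence
$$\alpha=\frac{2\rho Q^2e^{-Qr}}{(\rho e^{-Qr}-2C)^2+Q^2},\qquad l=\frac{R^2Q\,(e^{-2Qr}-1)}{(\rho e^{-Qr}-2C)^2+Q^2},$$
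$$\theta=\theta_0+2\arctan\frac{2C-\rho e^{-Qr}}{Q}-2\arctan\frac{2C-\rho}{Q}.$$

**3. The case $R<2|C|$.** Here $D=Q^2$ and $\zeta=\cos\frac{Qr}2+i\frac{\alpha_0}Q\sin\frac{Qr}2$. Thus $|\zeta|^2=(2C-\rho\cos Qr)/(2C-\rho)$, and
$$\alpha=\frac{Q^2}{2C-\rho\cos Qr},\qquad l=\frac{-\rho Q\sin Qr}{2C-\rho\cos Qr},$$
$$\theta\equiv\theta_0+2\arctan\Big(\frac{2C+\rho}{Q}\tan\frac{Qr}2\Big)\pmod{2\pi}.$$
For $\rho=-R$ these are the formulas of [G2]. The case $\rho=R$ is written there by shifting $r$ by $\pi/Q$. In that form, $\pi$ must be added to $\theta$ to keep $\theta(0)=\theta_0$.

### The periodicity condition

For $p=2\pi$, part (c) says that a nontrivial soliton closes up if and only if
$$4C^2-R^2=n^2\quad\text{for some integer } n\ge1 .$$
The trivial solution $\theta=\theta_0$, $l=0$ closes up for every $C$.

The statement of [G2, Theorem 6.4] prints the condition as $Q^2=2n$, while its proof uses $Q=2n$. The first is not sufficient, since $Q^2=2$ does not close up. The second is sufficient but misses the odd values of $Q$.

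For example, take $C=\frac58$, $\alpha_0=2$ and $l_0=\theta_0=0$. Then $D=1$, and (3) gives the $2\pi$-periodic soliton
$$e^{i\theta}=\frac{3e^{ir}-1}{3-e^{ir}},\qquad \alpha=\frac4{5-3\cos r},\qquad l=\frac{-3\sin r}{5-3\cos r}.$$

The corrected condition gives an exact count. These solitons are compact when $N$ is.

**Corollary.** Up to rotating the circle and adding a constant to $\theta$, there are exactly $\lfloor |C|p/\pi\rfloor$ nontrivial solitons of the above form on $N\times(\mathbb R/p\mathbb Z)$.

*Proof.* By (c), such a soliton has $4C^2-R^2=(2\pi n/p)^2$ for an integer $n$ with $1\le n\le|C|p/\pi$. The two operations preserve $R=|u|$, and hence $n$. Each such $n$ determines $R$, and is realised by the initial data $(\theta_0,\alpha_0,l_0)=(0,2C+R,0)$.

For any nontrivial periodic soliton, $\alpha$ is periodic and nowhere zero, so $\theta$ maps $\mathbb R$ onto $\mathbb R$. Therefore $\alpha+il-2C=ue^{-i\theta}$ takes the value $R$ somewhere. Moving that point to $0$ and normalising $\theta(0)=0$ gives the initial data above. Uniqueness in (b) finishes the proof. ∎

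## Appendix. Recovering the structure from its torsion

The abstract of [G2] announces one other result, independent of the soliton theorem: generically, the torsion determines the warped structure up to a phase. It also has a short proof.

The result, [G2, Theorem 3.12], concerns nearly Kähler $N$ with structure constant $\lambda\ne0$. It is a statement about the three functions in which [G2] expresses the torsion:
$$\alpha=\frac{\theta'}G,\qquad \beta=\frac{\lambda\sin\theta}h,\qquad \gamma=\frac{h'+\lambda G\cos\theta}h .$$

**Proposition.** Suppose that, on an interval, $\alpha+\beta$ has no zeros, $\alpha$ is nonzero on a dense set, and $\beta(r_0)\neq0$. Then $\alpha,\beta,\gamma$ and the single value $\theta(r_0)$ determine $h$, $\theta$ and $G$.

*Proof.* Differentiating $h\beta=\lambda\sin\theta$ gives $(h\beta)'=\alpha(\gamma h-h')$, that is,
$$(\alpha+\beta)h'=(\alpha\gamma-\beta')h .$$
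Together with $h(r_0)=\lambda\sin\theta(r_0)/\beta(r_0)$, this determines $h$. Next, $\sin\theta=h\beta/\lambda$, and $\cos\theta$ has the sign of $(\gamma h-h')/\lambda$. These determine $e^{i\theta}$, and hence $\theta$. Finally, $G=\theta'/\alpha$ on a dense set, which determines $G$ by continuity. ∎

The value $\theta(r_0)$ is needed, although the formal statement in [G2] omits it. Take $\lambda=1$ and $0<r<1$. For every $k\in(0,1]$, the functions
$$h=\frac kr,\qquad \theta=\arcsin(kr),\qquad G=\frac{k}{r^2\sqrt{1-k^2r^2}}$$
give the same $\alpha=\beta=r^2$ and $\gamma=0$.

The special nearly Kähler solitons of [G2, §6.2] are a separate topic and are not treated here.
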